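\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Id}{Id}

\title[Type I convex ancient solutions]{A short proof of uniqueness for Type I convex ancient solutions to hypersurface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lynch's classification of Type I convex ancient solutions, both for mean curvature flow and for fully nonlinear flows. One application of the weak maximum principle, with an explicit barrier, reduces the problem to compact solutions. In the fully nonlinear case we also remove two hypotheses: the speed need not be inverse-concave, and need not admit a splitting theorem.
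\end{abstract}

\maketitle

\section{Introduction}

Rescaling a geometric flow near a singularity produces an ancient solution, that is, one defined for all sufficiently negative times. For many flows of hypersurfaces these limits are known to be convex, so it is important to know which convex ancient solutions exist.

A family of smooth hypersurfaces $\{M_t\}_{t\in(-\infty,T]}$ in $\R^{n+1}$ is called \textbf{convex} if each $M_t$ bounds an open convex set $\Omega_t$. It is of \textbf{Type I} if its second fundamental form $A$ is bounded and
\[\limsup_{t\to-\infty}\,\sup_{M_t}\sqrt{-t}\,|A|<\infty.\]
The first result we reprove is due to Lynch \cite[Theorem 1.1]{Lyn22}.

\begin{theorem}\label{thm:MCF}
Let $\{M_t\}$ be a convex ancient mean curvature flow of Type I in $\R^{n+1}$, $n\geq2$. Then $M_t$ is a stationary hyperplane or pair of parallel hyperplanes, or else a homothetically shrinking round $\R^m\times S^{n-m}$ with $0\leq m\leq n-1$.
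\end{theorem}

For compact solutions this was proved by Huisken--Sinestrari \cite{HS15}, and under a noncollapsing assumption by Haslhofer--Hershkovits \cite{HH16}. Closed convex curves were treated by Daskalopoulos--Hamilton--Sesum \cite{DHS10}. The difficulty overcome in \cite{Lyn22} is to show that a noncompact solution is the product of a Euclidean space and a compact solution. There, an interior curvature estimate and a lower bound for the speed are used to construct a blow-down that sweeps out all of space, and a splitting lemma of Wang \cite[Lemma 2.9]{Wan11} is applied to this limit. One could instead identify the blow-down by means of a monotonicity formula and a classification of shrinking solitons, as Lynch--Royo Abrego do for Ricci flow \cite{LR22}, or draw on the general structure theory of ancient mean curvature flows \cite{Wan11,BLL23,BL25}.

We obtain the splitting without taking any limit of solutions and without any regularity theory. Once all lines have been factored out, a noncompact solution has a direction $e$ in which the height $z=x\cdot e$ is proper and $u=-\nu\cdot e$ is nonnegative. The function $z$ solves the heat equation, $u$ is a supersolution, and $|\nabla z|^2=1-u^2$. Hence, for small $b>0$, the functions $\exp(bk^2t-kz)$ are subsolutions wherever $u$ stays away from $1$. The Type I condition gives $z\geq-K\sqrt{-t}$, which bounds these functions \emph{independently of $k$}. We place them below $u-\inf u$ and let $k\to0$. This is contradictory unless $u\equiv1$.

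\subsection{Fully nonlinear flows}

We use the terminology of \cite{Lyn22}. Let $\Gamma\subset\R^n$ be an open, symmetric, convex cone. An \textbf{admissible speed} is a positive, symmetric, one-homogeneous function $\gamma\in C^\infty(\Gamma)$ with $\partial\gamma/\partial\lambda_i>0$. A \textbf{$\gamma$-flow} is a family $M_t=F(M,t)$ such that $\partial_tF=-G\nu$, where $\nu$ is the outward unit normal, $G=\gamma(\lambda)$, and $\lambda_1\leq\dots\leq\lambda_n$ are the principal curvatures. For a convex flow, $F(\cdot,t)$ is an embedding onto $\partial\Omega_t$. The flow is \textbf{uniformly parabolic} if $\lambda/G$ remains in a compact subset of $\Gamma$.

\begin{theorem}\label{thm:FNL}
Let $\gamma$ be a convex or concave admissible speed, and let $\{M_t\}$ be a uniformly parabolic convex ancient $\gamma$-flow of Type I in $\R^{n+1}$. Then $M_t$ is a homothetically shrinking round $\R^m\times S^{n-m}$ with $0\leq m\leq n-1$.
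\end{theorem}

This contains \cite[Theorem 1.2]{Lyn22}, where it is also assumed that $\gamma$ admits a splitting theorem and, if concave, is inverse-concave. The proof given there replaces Wang's lemma by an induction involving limits at spatial infinity and translating barriers. Our splitting argument needs no modification, and works for every admissible speed. For other recent results on convex ancient flows by general speeds, see Sheng--Zhu \cite{SZ26}.

Compact Type I solutions were classified by Langford--Lynch \cite{LL20}, for speeds that are convex, or concave and inverse-concave; see also Risa--Sinestrari \cite{RS19} for pinched solutions. We include a short proof of the compact case, so that neither theorem depends on an earlier classification of ancient solutions. It follows the blow-down scheme of \cite{HS15,LL20,Lyn22}. The difference is that we identify the limit by applying Hamilton's null space argument \cite[Section 8]{Ham86} near a single strictly convex point. Uniform convexity then never has to be proved, which is why the two extra hypotheses can be dropped.

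\subsection{Outline}
Section \ref{sec:liouville} contains the barrier argument and the reduction to compact solutions. We deduce Theorem \ref{thm:MCF} in Section \ref{sec:MCF}. In Section \ref{sec:FNL} we treat compact solutions and prove Theorem \ref{thm:FNL}.

\section{A Liouville-type theorem}\label{sec:liouville}

From now on we allow $n\geq1$, and we shift time so that $T=-1$. In this section a \emph{flow} is either a uniformly parabolic $\gamma$-flow, for any admissible $\gamma$, or a mean curvature flow. We write $\dot\gamma^{ij}=\partial\gamma/\partial A_{ij}$. For mean curvature flow we put $G=H$, which may vanish, and $\dot\gamma^{ij}=g^{ij}$. In both cases there is a $\theta>0$ such that
\[\theta g^{ij}\leq\dot\gamma^{ij}\leq\theta^{-1}g^{ij},\]
and homogeneity gives $\dot\gamma^{ij}A_{ij}=G$. Define
\[\cL:=\partial_t-\dot\gamma^{ij}\nabla_i\nabla_j,\qquad |A|_\gamma^2:=\dot\gamma^{ij}A^2_{ij}\geq0.\]
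We have $\nabla_i\nabla_jF=-A_{ij}\nu$ and $\partial_t\nu=\nabla G$, and the Codazzi equations give $\dot\gamma^{ij}\nabla_i\nabla_j\nu=\nabla G-|A|^2_\gamma\nu$. Therefore
\begin{equation}\label{eq:evol}
\cL F=0,\qquad \cL\nu=|A|_\gamma^2\,\nu.
\end{equation}

\begin{proposition}\label{prop:liouville}
Let $F:M\times(-\infty,-1]\to\R^{n+1}$ be a flow. Suppose there are a unit vector $e$, a constant $K>0$ and a proper continuous function $f:M\to[0,\infty)$ such that
\[\nu(p,t)\cdot e\leq0,\qquad F(p,t)\cdot e\geq f(p)-K\sqrt{-t}\]
for all $(p,t)$. Then $\nu\equiv-e$.
\end{proposition}

\begin{proof}
Set $z:=F\cdot e$ and $u:=-\nu\cdot e\in[0,1]$. Then $|\nabla z|^2=1-u^2$, and \eqref{eq:evol} gives $\cL z=0$ and $\cL u\geq0$. Let $\mu$ be the infimum of $u$ over spacetime, and suppose $\mu<1$. Put
\[\delta:=\tfrac12(1-\mu),\qquad b:=\theta\delta,\qquad\varepsilon:=\delta\exp\Big(-\frac{K^2}{4b}\Big),\]
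and for $k>0$ consider
\[\varphi:=\varepsilon\exp(bk^2t-kz).\]
Where $u<\mu+\delta=1-\delta$ we have $|\nabla z|^2\geq1-u>\delta$, so
\begin{equation}\label{eq:sub}
\cL\varphi=k^2\big(b-\dot\gamma^{ij}\nabla_iz\nabla_jz\big)\varphi<0\qquad\text{on }\{u<\mu+\delta\}.
\end{equation}
Inserting the lower bound for $z$ and completing the square, we also find
\[\varphi(p,t)\leq\delta\exp\bigg(-b\Big(k\sqrt{-t}-\frac{K}{2b}\Big)^2-kf(p)\bigg).\]
Thus $\varphi\leq\delta$, and $\{\varphi\geq\eta\}$ is a compact subset of $M\times(-\infty,-1]$ for each $\eta>0$.

We claim that $w:=u-\mu-\varphi$ is nonnegative. Otherwise, since $w\geq-\varphi$, it attains a negative minimum. At that point $\partial_tw\leq0$ and $\nabla^2w\geq0$, so $\cL w\leq0$. But there we also have $u<\mu+\varphi\leq\mu+\delta$, so $\cL w=\cL u-\cL\varphi>0$ by \eqref{eq:sub}. This proves the claim, that is,
\[u\geq\mu+\varepsilon\exp(bk^2t-kz)\qquad\text{for all }k>0.\]
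Letting $k\to0$ at each fixed point gives $u\geq\mu+\varepsilon$ everywhere, contrary to the definition of $\mu$. Hence $\mu=1$.
\end{proof}

The use of $\nu\cdot e$ as a supersolution goes back to Ecker--Huisken \cite{EH89}, and the barriers are modelled on the exponential solutions of the one-dimensional heat equation. The underlying phenomenon is classical: Brownian motion crosses every parabola (cf.\ Petrovsky \cite{Pet35}). For other maximum principle obstructions to confining an ancient flow, see Chini--M{\o}ller \cite{CM19}.

\subsection{Splitting off the tangent cone at infinity}

Let $\{M_t=\partial\Omega_t\}_{t\leq-1}$ be a convex flow of Type I. Since $G\geq0$, the domains $\Omega_t$ decrease with $t$. We can choose $K$ so that
\begin{equation}\label{eq:typeI}
\max\{|A|,G\}\leq\frac{K}{2\sqrt{-t}}\qquad\text{for all }t\leq-1.
\end{equation}
As in \cite{Lyn22}, we integrate the speed in time to get
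\begin{equation}\label{eq:disp}
|F(p,t)-F(p,-1)|\leq K\sqrt{-t}.
\end{equation}

The tangent cone at infinity (or recession cone) of an open convex set $\Omega$ is
\[\mathcal T_\infty\Omega:=\{v:\Omega+sv\subset\Omega\text{ for all }s\geq0\}.\]
It is a closed convex cone, and contains the direction of every ray lying in $\cl(\Omega)$. Recall also that a closed convex set containing no ray is compact.

\begin{corollary}\label{cor:split}
A convex ancient flow of Type I either consists of one or two parallel stationary hyperplanes, or else splits as $M_t=\R^m\times M_t^\perp$, where $0\leq m\leq n-1$ and $\{M_t^\perp\}$ is a compact convex ancient flow of Type I in $\R^{n-m+1}$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the largest linear subspace of $\mathcal C:=\mathcal T_\infty\Omega_{-1}$, and let $m\leq n$ be its dimension. Each $\Omega_t$ contains $\Omega_{-1}$, and so is invariant under translations in $\Sigma$. Thus $M_t=\Sigma\times M_t^\perp$ with $M_t^\perp\subset\Sigma^\perp$. If $m=n$ we obtain the first alternative. If $m<n$ then, as $\partial_tF$ is orthogonal to $\Sigma$, the hypersurfaces $M_t^\perp$ form a convex Type I flow with speed $\gamma(0,\dots,0,\,\cdot\,)$. Passing to this flow, we may assume $\mathcal C$ contains no line. By \eqref{eq:disp} it is enough to show that $\Omega_{-1}$ is bounded, that is, $\mathcal C=\{0\}$.

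Suppose not. The convex hull of the unit vectors in $\mathcal C$ is compact, and misses the origin because $\mathcal C$ contains no line. Normalising its point of least norm, we obtain a unit vector $e\in\mathcal C$ with $e\cdot v>0$ for all $v\in\mathcal C\setminus\{0\}$. Since $e\in\mathcal T_\infty\Omega_t$, we have $\nu\cdot e\leq0$ at all times. The sets $\cl(\Omega_{-1})\cap\{x\cdot e\leq h\}$ contain no rays, and so are compact. Hence $f:=F(\cdot,-1)\cdot e$ is proper, and is nonnegative after a translation. By \eqref{eq:disp}, Proposition \ref{prop:liouville} applies and gives $\nu\equiv-e$. Then $\Omega_{-1}$ is a halfspace, which is impossible since $\mathcal C$ contains no line.
\end{proof}

\section{Mean curvature flow}\label{sec:MCF}

\begin{proof}[Proof of Theorem \ref{thm:MCF}]
By Corollary \ref{cor:split}, it remains only to recall that a compact convex ancient mean curvature flow of Type I is a shrinking sphere. This is proved in \cite{HS15} in dimensions at least two. For curves it follows from \cite{DHS10}, since the only other closed convex ancient solution, the Angenent oval, is not of Type I.
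\end{proof}

\begin{remark}
The same two results conclude the proof in \cite{Lyn22}. Both can be replaced by Proposition \ref{prop:compact} below. Indeed, a compact convex ancient mean curvature flow has $H>0$ by the strong maximum principle. So $\lambda/H$ lies in the standard simplex, and the flow is a uniformly parabolic $\gamma$-flow for $\gamma=\sum\lambda_i$ on $\Gamma=\{\sum\lambda_i>0\}$.
\end{remark}

\section{Fully nonlinear flows}\label{sec:FNL}

In this section $\gamma$ is a convex or concave admissible speed. We set $\sigma=1$ in the convex case and $\sigma=-1$ in the concave case; for linear $\gamma$ either choice will do. Regarded as a function of symmetric matrices, $\sigma\gamma$ is again convex. The speed and the Weingarten map $W$ satisfy the standard equations \cite{And94}
\begin{equation}\label{eq:evolW}
\cL G=|A|^2_\gamma G,\qquad \cL W^i_j=|A|_\gamma^2W^i_j+\ddot\gamma^{kl,rs}\nabla^iA_{kl}\nabla_jA_{rs}.
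\end{equation}

\subsection{The compact case}

\begin{proposition}\label{prop:compact}
A compact, uniformly parabolic, convex ancient $\gamma$-flow of Type I in $\R^{n+1}$, $n\geq1$, is a homothetically shrinking sphere.
\end{proposition}

We measure roundness by a scale-invariant quantity. For a compact convex hypersurface $N$ with principal curvatures in $\Gamma$, let
\[q(N):=\min_N\min_i\frac{\sigma\lambda_i}{G}\quad\text{if }n\geq2,\qquad q(N):=\frac{\text{enclosed area}}{\text{length}^2}\quad\text{if }n=1.\]
Denote its value on round spheres by $q_*$. Then
\begin{equation}\label{eq:q}
q(N)\leq q_*,\quad\text{with equality only if $N$ is a round sphere.}
\end{equation}
For $n=1$ this is the isoperimetric inequality. For $n\geq2$, averaging the permutations of $\lambda$ shows that $(1,\dots,1)\in\Gamma$. Monotonicity of $\gamma$ then gives $\lambda_1\leq G/\gamma(1,\dots,1)\leq\lambda_n$, and both inequalities are strict except at umbilic points.

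\begin{lemma}\label{lem:mono}
Let $n\geq2$ and let $\{M_t\}_{t\in[t_1,t_2]}$, $t_1<t_2$, be a compact convex $\gamma$-flow. Then $q(M_{t_1})\leq q(M_{t_2})$, and if equality holds then both sides equal $q_*$.
\end{lemma}

\begin{proof}
Let $\beta:=q(M_{t_1})$ and $S:=\sigma W-\beta G\Id$. By \eqref{eq:evolW} and the convexity of $\sigma\gamma$,
\begin{equation}\label{eq:S}
\langle(\cL S)v,v\rangle\geq|A|^2_\gamma\langle Sv,v\rangle
\end{equation}
for every tangent vector $v$. Hence the least eigenvalue $s$ of $S$ satisfies $\cL s\geq|A|_\gamma^2s$ in the viscosity sense. (Extend a least eigenvector $v$ by parallel transport along radial geodesics, and constantly in time; then $\langle Sv,v\rangle/|v|^2$ touches $s$ from above and satisfies this inequality at the point of contact.) Since $s\geq0$ at time $t_1$, the maximum principle gives $S\geq0$ throughout, so $q(M_{t_2})\geq\beta$.

If equality holds, $s$ has a zero at time $t_2$, so $s\equiv0$ by the strong maximum principle (see \cite{DaL04}). Fix $t\in(t_1,t_2)$. Being compact, $M_t$ has a point where $A>0$. So there is a nonempty open set $U\subset M_t$ on which $A>0$ and $S$ has constant rank. Let $v$ be a smooth local section of $\ker S$ over $U$. Then $\langle(\partial_tS)v,v\rangle=0$, because $S\geq0$ at all nearby times. Differentiating $Sv=0$ twice in space gives $\langle(\nabla_i\nabla_jS)v,v\rangle=2\langle S\nabla_iv,\nabla_jv\rangle$. Thus \eqref{eq:S} becomes
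\[-2\dot\gamma^{ij}\langle S\nabla_iv,\nabla_jv\rangle\geq0,\]
which forces $\nabla_iv\in\ker S$. So $\ker S$ is parallel in $U$, and is therefore preserved by the curvature tensor.

Now $\ker S$ is a nonzero eigenspace of $W$. If it were a proper subspace, we could choose unit principal directions $v\in\ker S$ and $w\perp\ker S$, and the plane they span would have zero sectional curvature. By the Gauss equation that curvature is $A(v,v)A(w,w)>0$. Hence $S=0$ in $U$, which means that $U$ is umbilic and $\beta=q_*$.
\end{proof}

When $n=1$, a convex $\gamma$-flow is a curve-shortening flow up to a rescaling of time. In place of Lemma \ref{lem:mono} we then use Gage's theorem \cite{Gag83,Gag84}: along a curve-shortening flow of closed convex curves $q$ is nondecreasing, and if the enclosed area tends to zero then $q\to q_*$.

\begin{lemma}\label{lem:blowdown}
Let $\{M_t\}_{t\leq-1}$ be as in Proposition \ref{prop:compact}. As $j\to\infty$, a subsequence of the flows $M^j_t:=j^{-1}M_{j^2t}$ converges smoothly on compact time intervals to a compact convex $\gamma$-flow $\{M_t'\}_{t<0}$, which contracts to a point as $t\to0$.
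\end{lemma}

\begin{proof}
We write $C$ for constants independent of $j$. By \eqref{eq:disp} we have $M_t\subset B(0,C\sqrt{-t})$. This inclusion and \eqref{eq:typeI} are scale-invariant, so they hold for each $M_t^j$ and for any limit. By scaling and a diagonal argument, it suffices to prove subconvergence for $t\in[-2,-1]$.

Blaschke's rolling theorem (see \cite{How99}) says that a compact convex body whose boundary has principal curvatures at most $\kappa$ contains a ball of radius $1/\kappa$. So each $\Omega^j_{-1}$ contains a ball of radius $2/K$, and along a subsequence they all contain a fixed ball $B(x_0,1/K)$. For $t\in[-5,-1]$, write $M_t^j$ as the radial graph about $x_0$ of a function $\rho^j(\cdot,t):S^n\to[1/K,C]$. Convexity gives $(x-x_0)\cdot\nu\geq1/K$, which bounds $D\rho^j$. Then \eqref{eq:typeI} bounds $D^2\rho^j$ and $\partial_t\rho^j$.

In these coordinates, the first equation in \eqref{eq:evolW} is therefore a linear equation for the speed $G^j$ whose ellipticity constants and coefficients are bounded independently of $j$. The Krylov--Safonov Harnack inequality \cite{KS80} for positive solutions of such equations yields
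\[\max_{S^n}G^j(\cdot,-4)\leq C\min_{S^n\times[-3,-1]}G^j.\]
At the point of $M^j_{-4}$ farthest from the origin, every principal curvature is at least $1/C$. Hence $G^j\geq1/C$ for $t\in[-3,-1]$. By uniform parabolicity and \eqref{eq:typeI}, the principal curvatures at these times lie in a fixed compact subset of $\Gamma$.

Finally, the equation $\partial_t\rho=-\sqrt{1+\rho^{-2}|D\rho|^2}\,\gamma(\lambda)$ solved by $\rho^j$ is uniformly parabolic, and is convex or concave in $D^2\rho$. Krylov's interior $C^{2,\alpha}$ estimate \cite{Kry82} and the Schauder estimates now bound all derivatives of $\rho^j$ on $S^n\times[-2,-1]$. The claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Since $q(M_t)$ is nondecreasing, it has a limit $q_{-\infty}$ as $t\to-\infty$. The blow-down of Lemma \ref{lem:blowdown} satisfies
\[q(M_t')=\lim_{j\to\infty}q(M_{j^2t})=q_{-\infty}\qquad\text{for all }t<0.\]
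Therefore $q_{-\infty}=q_*$, by Lemma \ref{lem:mono} if $n\geq2$ and by Gage's theorem if $n=1$. Monotonicity gives $q(M_t)\geq q_*$ for all $t$, so each $M_t$ is a round sphere by \eqref{eq:q}. The speed is constant on each of these spheres, so they are concentric.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:FNL}]
Since $G>0$, Corollary \ref{cor:split} gives $M_t=\R^m\times M_t^\perp$, where $m\leq n-1$ and $\{M_t^\perp\}$ is compact, convex, uniformly parabolic and of Type I. Its speed is the restriction of $\gamma$ to $\Gamma\cap(\{0\}\times\R^{n-m})$, which is again admissible and convex or concave. By Proposition \ref{prop:compact}, $M_t^\perp$ is a homothetically shrinking sphere.
\end{proof}

\begin{thebibliography}{DHS10}

\bibitem[And94]{And94} B.~Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

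\bibitem[BL25]{BL25} R.~H. Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem[BLL23]{BLL23} T.~Bourni, M.~Langford and S.~Lynch, \emph{Collapsing and noncollapsing in convex ancient mean curvature flow}, J. Reine Angew. Math. \textbf{801} (2023), 273--305.

\bibitem[CM19]{CM19} F.~Chini and N.~M. M{\o}ller, \emph{Ancient mean curvature flows and their spacetime tracks}, arXiv:1901.05481.

\bibitem[DaL04]{DaL04} F.~Da Lio, \emph{Remarks on the strong maximum principle for viscosity solutions to fully nonlinear parabolic equations}, Commun. Pure Appl. Anal. \textbf{3} (2004), 395--415.

\bibitem[DHS10]{DHS10} P.~Daskalopoulos, R.~Hamilton and N.~Sesum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. \textbf{84} (2010), 455--464.

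\bibitem[EH89]{EH89} K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem[Gag83]{Gag83} M.~E. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. \textbf{50} (1983), 1225--1229.

\bibitem[Gag84]{Gag84} M.~E. Gage, \emph{Curve shortening makes convex curves circular}, Invent. Math. \textbf{76} (1984), 357--364.

\bibitem[Ham86]{Ham86} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[HH16]{HH16} R.~Haslhofer and O.~Hershkovits, \emph{Ancient solutions of the mean curvature flow}, Comm. Anal. Geom. \textbf{24} (2016), 593--604.

\bibitem[How99]{How99} R.~Howard, \emph{Blaschke's rolling theorem for manifolds with boundary}, Manuscripta Math. \textbf{99} (1999), 471--483.

\bibitem[HS15]{HS15} G.~Huisken and C.~Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. \textbf{101} (2015), 267--287.

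\bibitem[Kry82]{Kry82} N.~V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem[KS80]{KS80} N.~V. Krylov and M.~V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[LL20]{LL20} M.~Langford and S.~Lynch, \emph{Sharp one-sided curvature estimates for fully nonlinear curvature flows and applications to ancient solutions}, J. Reine Angew. Math. \textbf{765} (2020), 1--33.

\bibitem[LR22]{LR22} S.~Lynch and A.~Royo Abrego, \emph{Ancient solutions of Ricci flow with Type I curvature growth}, arXiv:2211.06253.

\bibitem[Lyn22]{Lyn22} S.~Lynch, \emph{Uniqueness of convex ancient solutions to hypersurface flows}, J. Reine Angew. Math. \textbf{788} (2022), 189--217; arXiv:2103.02314.

\bibitem[Pet35]{Pet35} I.~Petrovsky, \emph{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. \textbf{1} (1935), 383--419.

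\bibitem[RS19]{RS19} S.~Risa and C.~Sinestrari, \emph{Ancient solutions of geometric flows with curvature pinching}, J. Geom. Anal. \textbf{29} (2019), 1206--1232.

\bibitem[SZ26]{SZ26} W.~Sheng and Y.~Zhu, \emph{Past swept domains and interior noncollapsing of convex ancient flows with an elliptic homogeneous speed}, arXiv:2612.05324.

\bibitem[Wan11]{Wan11} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
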